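\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbf I}
\newcommand{\D}{\mathbf D}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Sb}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Universality in Bounded Dimension]{Universality of the Homotopy Interleaving Distance in Bounded Dimension}
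\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blumberg and Lesnick proved that the homotopy interleaving distance $d_{HI}$ is the largest stable and homotopy invariant distance on filtered spaces. Their stability axiom concerns all functions on all spaces. We study how much of it is needed. We show that stability for piecewise linear functions suffices, and that finite domains suffice when the filtrations being compared are finite.

Our main results concern domains of bounded dimension. If a homotopy invariant distance is stable for piecewise linear functions on finite complexes of dimension at most $n+k$, where $k\geq 1$, then it is at most $(1+\frac{2}{k+1})\,d_{HI}$ on finite filtered complexes of dimension $n$. This constant is optimal for every $k\geq 1$ and $n\geq 4$. In particular, no fixed dimension suffices for exact universality. For $k=0$ and $n\geq 4$, we show that the optimal constant lies between $3$ and $5$.
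\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec:Intro}

Topological data analysis compares filtered spaces by measuring how far apart they are, so the choice of a distance belongs to its foundations. Blumberg and Lesnick \cite{BL} gave a principled choice, the \emph{homotopy interleaving distance}. They proved that it is \emph{universal}: it is the largest distance that ignores weak equivalences and is stable under perturbation of functions.

The filtrations computed in practice are finite simplicial complexes of small dimension. A distance designed for these need not be stable, or even defined, on arbitrary spaces, and the universality theorem then says nothing about it. The proof in \cite{BL} applies stability to discontinuous functions on a cofibrant replacement of an interleaving. This space is large even when the filtrations are small. For two copies of a point born at time $0$, the smallest cofibrant model of a $\delta$-interleaving with $\delta>0$ is the sphere $S^\infty$.

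This paper shows that the discontinuous functions can be dispensed with, and so can the infinite complexes when the filtrations are finite. Unbounded dimension cannot, and we compute the exact cost of bounding it. We first recall the universality theorem, and then state our results.

\subsection{The Universality Theorem}
An \emph{$\R$-space} is a functor from the poset $\R$ to the category $\Top$ of compactly generated weakly Hausdorff spaces. Two diagrams of spaces are \emph{weakly equivalent}, written $X\simeq Y$, if they are joined by a zigzag of objectwise weak homotopy equivalences. A function $f\colon T\to \R$ has a \emph{sublevel filtration} $\Sb(f)_r=f^{-1}(-\infty,r]$.

A \emph{distance} is an extended pseudometric. A distance $d$ is \emph{homotopy invariant} if $X\simeq Y$ implies $d(X,Y)=0$. It is \emph{stable} if
\begin{equation}\label{Eq:Stability}
d(\Sb(f),\Sb(g))\leq \|f-g\|_\infty
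\end{equation}
for all functions $f,g$ on a common space, continuous or not.

For $\delta>0$, let $\I^\delta$ be the poset with elements $x_r$ and $y_r$, for $r\in\R$, generated by the relations $x_r\leq x_{r'}$ and $y_r\leq y_{r'}$ for $r\leq r'$, together with $x_r\leq y_{r+\delta}$ and $y_r\leq x_{r+\delta}$. We call $r$ the \emph{time} of $x_r$ and of $y_r$. A \emph{$\delta$-homotopy interleaving} between $X$ and $Y$ is a functor $W\colon \I^\delta\to\Top$ whose restrictions to the $x_r$ and to the $y_r$ are weakly equivalent to $X$ and $Y$. The infimum of the $\delta$ for which one exists is $d_{HI}(X,Y)$.

\begin{theorem}[Blumberg--Lesnick \cite{BL}]\label{Thm:BL}
$d_{HI}$ is a stable and homotopy invariant distance on $\R$-spaces, and every such distance $d$ satisfies $d\leq d_{HI}$.
\end{theorem}

\subsection{Universality in Bounded Dimension}
A function on a simplicial complex is \emph{piecewise linear} (PL) if it is linear on each simplex.

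\begin{definition}
Let $\F_N$ be the class of $\R$-spaces weakly equivalent to the sublevel filtration of a PL function on a finite simplicial complex of dimension at most $N$. A distance defined on a class containing $\F_N$ is \emph{$N$-stable} if \eqref{Eq:Stability} holds for PL functions on such complexes.
\end{definition}

\begin{theorem}[Universality in bounded dimension]\label{Thm:Upper}
Let $d$ be homotopy invariant and $(n+k)$-stable, and let $X,Y\in \F_n$.
\begin{enumerate}
\item[(i)] If $k\geq 1$, then $d(X,Y)\leq \bigl(1+\frac{2}{k+1}\bigr)\,d_{HI}(X,Y)$.
\item[(ii)] If $k=0$ and $n\geq 3$, then $d(X,Y)\leq 5\,d_{HI}(X,Y)$.
\end{enumerate}
\end{theorem}

Without a bound on the dimension, we recover the conclusion of Theorem~\ref{Thm:BL} from a weaker hypothesis.

\begin{theorem}[PL universality]\label{Thm:PL}
Let $d$ be homotopy invariant.
\begin{enumerate}
\item[(i)] If $d$ is defined on all $\R$-spaces and \eqref{Eq:Stability} holds for PL functions on simplicial complexes, then $d\leq d_{HI}$.
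\item[(ii)] If $d$ is $N$-stable for every $N$, then $d\leq d_{HI}$ on $\bigcup_n\F_n$.
\end{enumerate}
\end{theorem}

Part (i) needs only a small change to the argument of \cite{BL}. Part (ii) follows by letting $k\to\infty$ in Theorem~\ref{Thm:Upper}.

\subsection{Optimality}
A \emph{chain} in dimension $N$ from $X$ to $Y$ is a list of pairs $(f_i,g_i)$ of PL functions, each pair on its own finite complex of dimension at most $N$, such that
\[
X\simeq \Sb(f_1),\qquad \Sb(g_i)\simeq \Sb(f_{i+1}),\qquad \Sb(g_q)\simeq Y.
\]
Its \emph{length} is $\sum_{i=1}^q\|f_i-g_i\|_\infty$. We allow the empty chain when $X\simeq Y$. Let $d_N(X,Y)$ be the infimum of these lengths. Then $d_N$ is a homotopy invariant and $N$-stable distance on $\R$-spaces. By the triangle inequality, it dominates every such distance on $\F_N$. So Theorem~\ref{Thm:Upper} is a statement about $d_{n+k}$.

\begin{theorem}[Optimality]\label{Thm:Lower}
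Let $n\geq 4$, $k\geq 0$ and $C<1+\frac{2}{k+1}$. Then there are $X,Y\in\F_n$ with $d_{n+k}(X,Y)>C\,d_{HI}(X,Y)$.
\end{theorem}

Thus, for $n\geq 4$ and $k\geq1$, the best constant in Theorem~\ref{Thm:Upper} is exactly $1+\frac{2}{k+1}$. In particular, for every $N\geq 4$ there is a homotopy invariant, $N$-stable distance that exceeds $d_{HI}$ on some pair of finite filtered $4$-complexes.

Two cases remain open. For $k=0$ and $n\geq4$, we only locate the best constant in the interval $[3,5]$. For $n\leq 3$, we do not know whether our upper bounds are optimal.

We briefly describe the proofs. For Theorem~\ref{Thm:Upper}, we interpolate between $X$ and $Y$ by iterated homotopy pushouts. Widening a $1$-interleaving to a $(1+\epsilon)$-interleaving gives $\epsilon$ of slack at each iteration, and the iteration stops once the total slack reaches $2$. For Theorem~\ref{Thm:Lower}, we build a pair of filtrations in which every interleaving is forced to carry iterated Whitehead products of growing degree. A divisibility argument shows that these stay nontrivial until essentially the same amount of slack has been used.

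\subsection{Other Related Work}
Theorem~\ref{Thm:BL} was preceded by universality results of d'Amico, Frosini and Landi \cite{dAFL} for size functions and of Lesnick \cite{Lesnick} for persistence modules. Scoccola \cite{Scoccola} and Lanari and Scoccola \cite{LS} developed homotopy interleavings in general model categories. As reported in \cite{BL}, the first arXiv version of \cite{LS} extends universality to simplicial sets. Halder, Sau and Sen \cite{HSS} recently proved an equivariant version. Frosini, Landi and M\'emoli \cite{FLM} study a related distance between continuous functions. To our knowledge, none of these works restricts the dimension of the spaces in the stability axiom.

Several of our tools are borrowed. Interpolation over a strip in the plane goes back to Chazal et al.\ \cite{CCGGO}, and was expressed through Kan extensions by Bubenik, de Silva and Nanda \cite{BdSN}. The passage to an alternating sequence $X_0\to Y_1\to X_2\to\cdots$ is used for rectification in \cite{LS}. Defining a largest stable distance through chains is the idea behind the Reeb graph edit distance \cite{BLM}. Higher homotopy operations appear as obstructions in \cite{BL,LS}, where they obstruct the existence of a coherent interleaving. In our example the interleaving exists, and the obstruction is to its dimension.

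\subsection{Outline of the Paper}
Section~\ref{Sec:Background} collects standard facts about filtered complexes. Section~\ref{Sec:Upper} proves Theorems~\ref{Thm:Upper} and~\ref{Thm:PL}. Section~\ref{Sec:Lower} proves Theorem~\ref{Thm:Lower}.

\section{Background}\label{Sec:Background}

We use the projective model structure on diagrams of spaces, and of pointed spaces \cite[Section 11.6]{Hirschhorn}. All objects are fibrant, so a morphism in the homotopy category with cofibrant source is represented by a natural transformation.

\subsection{Filtered Complexes}
A real function on the simplices of a complex is \emph{monotone} if it does not increase on passing to faces. Its sublevel sets are subcomplexes.

A PL function gives a monotone function by taking the maximum on each simplex. A monotone function gives a PL function on the barycentric subdivision, by assigning to each barycenter the value of its simplex. Neither operation changes the dimension or increases sup-norm distances. Both preserve the weak equivalence class of the sublevel filtration, because a sublevel set of a PL function deformation retracts linearly onto the subcomplex spanned by its vertices. We therefore use monotone and PL functions interchangeably.

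Cells can always be attached simplicially. Indeed, a map from $S^{i-1}$ to a simplicial complex $T$ is homotopic to a simplicial map on some triangulation. Its simplicial mapping cone is obtained from $T$ by adding finitely many simplices of dimension at most $i$ \cite[Section 2.C]{Hatcher}.

\subsection{Relative Dimension}
A space has \emph{homotopy dimension} at most $N$ if it is weakly equivalent to a finite CW complex of dimension at most $N$. A map has \emph{relative dimension} at most $N$ if it is weakly equivalent, as an arrow, to an inclusion $A\subset B$ of finite CW complexes such that the cells of $B\setminus A$ have dimension at most $N$.

\begin{lemma}\label{Lem:Rel}\mbox{}
\begin{enumerate}
\item[(i)] A map from a space of homotopy dimension at most $N-1$ to one of homotopy dimension at most $N$ has relative dimension at most $N$.
\item[(ii)] A finite sequence $\emptyset\to E_1\to\dots\to E_q$ of maps of relative dimension at most $N$ is weakly equivalent to a filtration by subcomplexes of a finite simplicial complex of dimension at most $N$.
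\item[(iii)] \textup{(Wall \cite{Wall})} Let $N\geq 3$. An inclusion $A\subset B$ of finite CW complexes has relative dimension at most $N$ if $H^i(B,A;M)=0$ for all $i>N$ and all local systems $M$ on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take a mapping cylinder. For (ii), attach the cells simplicially, one at a time.

We recall the argument for (iii). We may assume $B$ connected. Put $B'=A\cup B^{(N-1)}$, so that $\pi_1B'=\pi_1B$. The cellular chain complex of $(\tilde B,\tilde B')$ is finite, free, zero below degree $N$, and has no cohomology above degree $N$ with any coefficients. So its homology is a single stably free module in degree $N$. After wedging finitely many $(N-1)$-spheres onto $B'$, mapped trivially to $B$, this module is free. By the relative Hurewicz theorem we can attach $N$-cells along a basis, and the result maps to $B$ by a weak equivalence.
\end{proof}

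\section{Universality from Piecewise Linear Stability}\label{Sec:Upper}

\subsection{Arbitrary $\R$-Spaces}
\begin{proof}[Proof of Theorem~\ref{Thm:PL}\textup{(i)}]
We follow \cite[Section 5]{BL}, using simplicial cells. Let $W$ be a $\delta$-homotopy interleaving between $X$ and $Y$. We build a simplicial complex $T$ in which each simplex is born at a point of $\I^\delta$. Write $T_z$ for the subcomplex of simplices born at or below $z$; we also build natural maps $T_z\to W(z)$.

Start with $T=\emptyset$ and repeat the following step countably many times. For every $z$, every simplicial map from a triangulated sphere (possibly empty) to $T_z$, and every nullhomotopy of its composite to $W(z)$, attach a simplicial mapping cone born at $z$. By compactness and simplicial approximation, the resulting maps $T_z\to W(z)$ are weak equivalences.

For a simplex born at $z$, let $f$ be the least $r$ with $z\leq x_r$, and let $g$ be the least $r$ with $z\leq y_r$. These functions are monotone and differ by $\delta$. Moreover $\Sb(f)\simeq X$ and $\Sb(g)\simeq Y$. Passing to PL functions gives $d(X,Y)\leq\delta$.
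\end{proof}

\subsection{From Strips to Chains}
Let $\tau>0$, let $q$ be a positive integer, and put $\eta=\tau/q$. Give
\[
\Gamma=\{(a,b)\in(\eta\Z)^2 : |a-b|\leq\tau\}
\]
the product order.

\begin{lemma}\label{Lem:Strip}
Let $X,Y\in\F_N$, and let $Z\colon\Gamma\to\Top$ satisfy the following conditions.
\begin{enumerate}
\item[(i)] The diagrams $a\mapsto Z(a,a+\tau)$ and $b\mapsto Z(b+\tau,b)$ are weakly equivalent to the restrictions of $X$ and $Y$ to $\eta\Z$.
\item[(ii)] $Z$ is empty for $a+b\ll0$, and its maps are weak equivalences for $a+b\gg0$.
\item[(iii)] Every map of $Z$ has relative dimension at most $N$.
\end{enumerate}
Then $d_N(X,Y)\leq\tau+2\eta$.
\end{lemma}

\begin{proof}
Give $(a,b)$ the height $(a+b-\tau)/2$. For $|j|\leq q$, let $Z^j$ be the $\R$-space whose value at $r$ is that of $Z$ at the highest point of height at most $r$ on the line $b-a=j\eta$.

The lines for $j$ and $j+1$ together form a totally ordered set. Its points alternate between the two lines, at heights $\eta/2$ apart. By (ii), (iii) and Lemma~\ref{Lem:Rel}(ii), the restriction of $Z$ to this set is modeled by a filtered finite complex of dimension at most $N$. Assign to each simplex the height at which it first appears on each of the two lines. This gives two monotone functions that differ by $\eta/2$, with sublevel filtrations weakly equivalent to $Z^j$ and $Z^{j+1}$. Hence $d_N(Z^q,Z^{-q})\leq 2q\cdot\eta/2=\tau$.

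If $X\simeq\Sb(f)$ with $f$ monotone, then $Z^q\simeq\Sb(\eta\lceil f/\eta\rceil)$ by (i). So $d_N(X,Z^q)\leq\eta$, and likewise $d_N(Z^{-q},Y)\leq\eta$.
\end{proof}

For the rest of this section, let $X,Y\in\F_n$ and let $W$ be a $\delta$-homotopy interleaving between them. After rescaling time, we may assume $\delta=1$. Each $W(z)$ has homotopy dimension at most $n$. The maps $W(x_r)\to W(x_{r'})$ and $W(y_r)\to W(y_{r'})$ have relative dimension at most $n$. The diagram $W$ is empty at early times, and at late times all its maps are weak equivalences, by the two-out-of-six property.

We write $[r]_0$ and $[r]_1$ for the largest even and the largest odd integer not exceeding $r$.

\subsection{Domains of Higher Dimension}
Let $k\geq1$, $\epsilon=2/(k+1)$ and $\tau=1+\epsilon$. Define nondecreasing functions
\[
\phi(b)=\max(b-\tau,[b-1]_0),\qquad \psi(a)=\max(a-\tau,[a-1]_1).
\]
Each decreases its argument by an amount in $[1,\tau]$. Define an order-preserving map of the plane by
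\[
\sigma(a,b)=\bigl(\min(a,\phi(b)),\ \min(b,\psi(a))\bigr).
\]
For $u=(a,b)$ and $0\leq i\leq k$, put $(a_i,b_i)=\sigma^{i+1}(u)$. Both $x_{a_{i+1}}$ and $y_{b_{i+1}}$ lie below both $x_{a_i}$ and $y_{b_i}$ in $\I^1$.

Call $(a,b)$ \emph{$x$-locked} if $b=\psi(a)$, and \emph{$y$-locked} if $a=\phi(b)$. In the first case $y_b\leq x_a$, and in the second $x_a\leq y_b$. If $a\leq\phi(b)$, then $\sigma(a,b)=(a,\psi(a))$ is $x$-locked. If $b\leq\psi(a)$, then $\sigma(a,b)=(\phi(b),b)$ is $y$-locked. In particular, $\sigma$ takes an $x$-locked pair to a $y$-locked pair with the same second coordinate, and symmetrically.

\begin{lemma}\label{Lem:Comparable}
The points $x_{a_k}$ and $y_{b_k}$ are comparable.
\end{lemma}

\begin{proof}
If some $(a_i,b_i)$ is locked, then so is $(a_k,b_k)$, and we are done. Otherwise each of the $k+1$ applications of $\sigma$ has the form $(a,b)\mapsto(\phi(b),\psi(a))$. Call $a-[a]_0$ and $b-[b]_1$ the \emph{phases} of the first and second coordinates. They lie in $[0,2)$. The functions $\phi$ and $\psi$ take a coordinate of phase $t$ to one of phase $\max(0,t-\epsilon)$. Since $(k+1)\epsilon=2$, both phases of $(a_k,b_k)$ vanish. So $a_k$ is even and $b_k$ is odd, and $|a_k-b_k|\geq1$.
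\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Upper}\textup{(i)}]
Put $Z_k(u)=W(\max(x_{a_k},y_{b_k}))$. For $i<k$, let $Z_i(u)$ be the double mapping cylinder of
\[
W(x_{a_i})\longleftarrow Z_{i+1}(u)\longrightarrow W(y_{b_i}).
\]
This makes sense because, inductively, $Z_i(u)$ has a canonical map to $W(z)$ for each $z$ above both $x_{a_i}$ and $y_{b_i}$. The construction is functorial in $u$. We check the conditions of Lemma~\ref{Lem:Strip} for $Z=Z_0$ and $N=n+k$.

We claim that $Z_i(u)\to W(x_{a_i})$ is a weak equivalence if $(a_i,b_i)$ is $x$-locked, and symmetrically for $y$-locked pairs. This is clear for $i=k$. For $i<k$, the pair $(a_{i+1},b_{i+1})$ is $y$-locked and $b_{i+1}=b_i$. By descending induction, the right leg of the cylinder is a weak equivalence, and the claim follows. If $b=a+\tau$, then $a\leq\phi(b)$, so $(a_0,b_0)=(a,\psi(a))$ is $x$-locked. This and the symmetric statement prove (i). Condition (ii) follows from the corresponding property of $W$.

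One leg of the cylinder $Z_{k-1}(u)$ joins two $x$'s or two $y$'s, so it has relative dimension at most $n$. Hence $Z_{k-1}(u)$ is obtained, up to weak equivalence, by attaching finitely many cells of dimension at most $n$ to the other end. It therefore has homotopy dimension at most $n$. Each further cylinder raises this bound by at most one, so $Z_0(u)$ has homotopy dimension at most $n+k-1$. Condition (iii) now follows from Lemma~\ref{Lem:Rel}(i).

Letting $\eta\to0$ gives $d_{n+k}(X,Y)\leq\tau$. Undoing the rescaling and taking the infimum over $\delta$ completes the proof.
\end{proof}

Theorem~\ref{Thm:PL}(ii) follows at once.

\subsection{Domains of the Same Dimension}
\begin{proof}[Proof of Theorem~\ref{Thm:Upper}\textup{(ii)}]
Take $\tau=5$, with $1/\eta$ an integer, and restrict $W$ to times in $\eta\Z$. We may assume that $W$ consists of finite CW complexes and inclusions of subcomplexes, and is strictly constant at late times. Indeed, after a cofibrant replacement we can replace all late values by the colimit. What remains is a diagram on a finite poset with values of finite homotopy type. It has a finite cellular model, built one point at a time with mapping cylinders.

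For $u=(a,b)$, put
\begin{align*}
w(u)&=\max\bigl(x_{\min(a,[b-3]_0)},\ y_{\min(b,[a-3]_1)}\bigr),\\
w'(u)&=\max\bigl(x_{\min(a,[b-1]_0)},\ y_{\min(b,[a-1]_1)}\bigr).
\end{align*}
In each line the two points are comparable: either one minimum is attained by its first argument, or the two times are an even and an odd integer. The maps $w\leq w'$ preserve order. Both equal $x_a$ when $b=a+5$, and $y_b$ when $a=b+5$. Let
\[
Z(u)=W(w(u))\cup W(w'(u))^{(2)},
\]
where the superscript denotes the $2$-skeleton. Conditions (i) and (ii) of Lemma~\ref{Lem:Strip} hold.

For (iii), let $u\leq v=(a,b)$, and let $M$ be a local system on $Z(v)$. It extends to $W(w'(v))$, which has the same $2$-skeleton. For $i>n\geq3$, we have
\[
H^i(Z(v),Z(u);M)=H^i(W(w(v)),W(w(u));M),
\]
since the two pairs have the same cells in dimensions at least $3$. Both spaces on the right have homotopy dimension at most $n$. So by Lemma~\ref{Lem:Rel}(iii), it suffices to show that the restriction $H^n(W(w(v));M)\to H^n(W(w(u));M)$ is onto.

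This is clear if $w(u)$ and $w(v)$ are both $x$'s or both $y$'s. By symmetry, suppose $w(u)=x_r$ and $w(v)=y_{r'}$. Then $r\leq[b-3]_0$ and $r+1\leq r'\leq a-3$. Hence $x_{r+2}\leq w'(v)$, and $M$ is defined on $W(x_{r+2})$. The restriction from $x_{r+2}$ to $x_r$ is onto and factors through $y_{r+1}$. So the restriction from $y_{r+1}$ to $x_r$ is onto. The restriction from $y_{r'}$ to $y_{r+1}$ is also onto, which proves (iii). We conclude as before.
\end{proof}

\section{Optimality of the Constant}\label{Sec:Lower}

Fix $n\geq4$ and $k\geq0$, and put
\[
c=n-1,\qquad m=k+1,\qquad N=n+k=c+m.
\]
Fix a prime $p$ such that the finitely generated group $\pi_c(S^2)$ has no $p$-torsion. Theorem~\ref{Thm:Lower} follows by letting $l\to\infty$ in the next result.

\begin{proposition}\label{Prop:Example}
For each integer $l\geq2$, there are $X,Y\in\F_n$ with
\[
d_{HI}(X,Y)\leq l\qquad\text{and}\qquad d_N(X,Y)\geq l+\frac{2l-2}{m}.
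\]
\end{proposition}

We write $C$ and $\bar C$ for singular and reduced singular chains, and $G[j]$ for a group or diagram $G$ placed in degree $j$. For a poset $\Pi$ and a ring $\Lambda$, we write $\Der(\Pi)$ and $\Der_\Lambda(\Pi)$ for the derived categories of $\Pi$-diagrams of abelian groups and of $\Lambda$-modules. A complex with homology in one degree is identified with that homology. A map of diagrams of spaces and its induced morphism on chains get the same name.

\subsection{A Pair of Flags}\label{Sec:Flags}
Let $\hat L$ be the reduced mapping telescope of degree $p$ maps
\[
S_{-1}\to S_0\to\dots\to S_{2l-1}
\]
between spheres of dimension $c-1$, and let $\hat L_j$ be the part ending with $S_j$. Let $L\subset \hat L$ be the part starting with $S_0$, and put $L_j=L\cap\hat L_j$. We take $L_j$ to be the base point for $j<0$, and $L$ for $j\geq 2l$. Let $V=\bigvee_{j\geq0}S_j\subset L$, and let $K=CL$ be the reduced cone. Filter $K$ in two ways:
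\[
K^+_r=V\cup CL_{\lfloor r\rfloor},\qquad
K^-_r=\begin{cases}V\cup L_{\lfloor r\rfloor+l}&\text{if } r<l,\\ K&\text{if } r\geq l.\end{cases}
\]
Then $K^\pm_r\subset K^\mp_{r+l}$. We choose the degree $p$ maps to be suspensions, so that all these spaces and inclusions are suspensions.

Each $K^\pm_r$ is equivalent to a finite wedge of $(c-1)$-spheres, and $F:=H_{c-1}(V)$ maps onto $H_{c-1}(K^\pm_r)$. The kernel $F^\pm_r$ is the only reduced homology of $K^\pm_r/V$, and lies in degree $c$. Let $e^+_0,\dots,e^+_{2l-1}$ be the basis of $F$ given by the spheres. Put $e^+_{2l}=0$ and $e^-_j=e^+_{j-1}-p\,e^+_j$ for $1\leq j\leq2l$. The $e^-_j$ form a second basis, and
\begin{equation}\label{Eq:Flags}
F^+_r=\langle e^+_j: j\leq r\rangle,\qquad F^-_r=\langle e^-_j: j\leq r+l\rangle,\qquad e^+_0=\sum_{j=1}^{2l}p^{j-1}e^-_j.
\end{equation}

For $i\geq0$, define a diagram $K_i$ on $\I^l$ by
\[
(K_i(x_r),K_i(y_r))=\begin{cases}(K^+_{r+il},K^-_{r+il})&\text{if $i$ is even},\\ (K^-_{r+il},K^+_{r+il})&\text{if $i$ is odd}.\end{cases}
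\]
Then $K_i\subset K_{i+1}$. At each point $z$, one of $K_i(z)$ and $K_{i+1}(z)$ carries the superscript $+$; call it $K_i'(z)$, and call the other $K''_i(z)$. The diagrams $K'_i$ and $K''_i$ have intersection $K_i$ and union $K_{i+1}$. We obtain a Mayer--Vietoris morphism
\[
\theta_i\colon K_{i+1}\to\Sigma K_i
\]
in the homotopy category of pointed diagrams. Let $F_i$, $F_i'$, $F''_i$ be the corresponding diagrams of subgroups of $F$. After collapsing $V$, the morphism $\theta_i$ induces, up to sign, the class of the extension
\begin{equation}\label{Eq:MV}
0\to F_i\to F'_i\oplus F''_i\to F_{i+1}\to0.
\end{equation}

Define an order-preserving function $h$ on $\I^l$ by
\[
h(x_r)=h(y_{r+l})=\min(\max(\lfloor r\rfloor,-1),\,2l-1).
\]
Put $J(z)=\Sigma\hat L_{h(z)}\simeq S^c$. We identify $M(z):=H_c(J(z))$ with $p^{-h(z)}\Z\subset\Q$, so that the maps of $M$ are inclusions.

Let $\D\subset\I^l$ be the downset $\{x_r:r<2l\}\cup\{y_r:r<l\}$. Over $\D$, the collapse $K\to K/L=\Sigma L$ restricts to a map $\xi\colon K_0\to J$. It factors through $K_0/V$ and induces $\bar\xi\colon F_0\to M$, with $\bar\xi(e^+_0)=\pm1$ at $x_r$ for $0\leq r<2l$.

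\subsection{The Example}
Let $B$ be the torus, $\Theta=S^1\vee S^1$ its $1$-skeleton, and $\omega\colon B\to S^2$ the map collapsing $\Theta$. Let $\pi=\pi_1B$, with generators $s_1,s_2$, and put $\Lambda=\Z[\pi]$. A tilde denotes a covering space with group $\pi$. The cellular chain complex $\T$ of $\tilde\Theta$ is free over $\Lambda$ on a vertex $1$ and two edges $\epsilon_1,\epsilon_2$, with $\partial\epsilon_j=s_j-1$. The $2$-cell of $B$ has boundary
\[
\gamma=(s_1-1)\epsilon_2-(s_2-1)\epsilon_1.
\]

Put $Q=S^2\vee J$. For $0\leq i\leq m$, choose a cofibrant pointed diagram $U_i\simeq K_i|_\D$. We define diagrams $P_i$ on $\D$ and maps $\lambda_i\colon U_i\to P_i$ inductively. Start with $P_0=B\vee J$ and $\lambda_0=\xi$. Given $\lambda_i$, let
\[
P_{i+1}=P_i\cup_{U_i\vee\Theta}(U_i\times\Theta),
\]
glued along $\lambda_i$ and the inclusion $\Theta\subset B$.

The characteristic map $D^2\to B$ gives a map
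\[
U_i\wedge S^1_+\ \simeq\ (U_i\times S^1)\cup(*\times D^2)\longrightarrow P_{i+1}.
\]
Since $U_i$ is equivalent to a suspension, a map $S^2\to S^1\wedge S^1_+$ that is an isomorphism on $H_2$ gives a morphism $\Sigma U_i\to U_i\wedge S^1_+$. On chains it is the product with the fundamental class of $S^1$. Let $w_i\colon\Sigma U_i\to P_{i+1}$ be the composite. For $i<m$, let $\lambda_{i+1}$ be a map representing $w_i\theta_i$.

Put $P=P_{m+1}$. The map $\omega\vee\mathrm{id}\colon P_0\to Q$ extends to $P$. Indeed, $\omega$ is constant on $\Theta$, so we can extend over each $U_i\times\Theta$ by projecting to $U_i$.

Put $r_0=-(m+20)l$. The maps of $P$ between points of time at most $r_0+10l$ are weak equivalences, since there $K_i=V$ for $i\leq m$, and $h=-1$.

\begin{lemma}\label{Lem:Structure}
Let $z\in\D$.
\begin{enumerate}
\item[(i)] $P(z)$ is weakly equivalent to a wedge of $B$ and finitely many $c$-spheres. Thus $E(z):=\pi_cP(z)=H_c(\tilde P(z))$ is a free $\Lambda$-module, and is the only reduced homology of $\tilde P(z)$.
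\item[(ii)] If $z\geq x_{r_0}$, the cokernel of $E(x_{r_0})\to E(z)$ is killed by a power of $p$.
\item[(iii)] The composite $P(z)\to Q(z)\to S^2$ is an isomorphism on $H_2$ and zero on $\pi_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the statements for each $P_i$ by induction. They are clear for $P_0$. Write $U=U_i(z)$. It is equivalent to a wedge of $(c-1)$-spheres, and $\pi_{c-1}P_i(z)=0$ because $c\geq3$. So $\lambda_i$ extends over the cone $CU$ at the point $z$.

Hence $P_{i+1}(z)$ is the homotopy pushout of $P_i(z)$ and
\[
(CU\times *)\cup(U\times\Theta)\ \simeq\ \Theta\vee(U\wedge\Theta)
\]
along $CU\vee\Theta\simeq\Theta$. As $U\wedge\Theta$ is equivalent to a wedge of $c$-spheres, this proves (i). The new spheres map to $Q(z)$ through the projection to $CU$, so they map trivially. This proves (iii).

The quotient $H_c(\tilde P_{i+1})/H_c(\tilde P_i)$ is naturally $\Lambda^2\otimes H_{c-1}(K_i)$. Its value at $x_{r_0}$ maps onto its value at $z$, which proves (ii).
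\end{proof}

We now add early stages that will make interleavings rigid. Let $A=P(x_{r_0-20l})$, and let $v_1,\dots,v_\nu$ be a $\Lambda$-basis of $\pi_cA$. Choose maps $\mu_j\colon S^c\to A$, for $1\leq j\leq\nu+3$, representing the classes
\begin{equation}\label{Eq:Markers}
v_1,\ \dots,\ v_\nu,\quad v_1+\dots+v_\nu,\quad (1+2s_1)v_1,\quad(1+2s_2)v_1.
\end{equation}
Define $W\colon\I^l\to\Top$ as follows.
\begin{itemize}
\item If $z$ has time $r<r_0-10l$, then $W(z)$ is the disjoint union of the domains of those $\mu_j$ with $r_0-10l(j+1)\leq r$.
\item For all other $z\in\D$, put $W(z)=P(z)$.
\item For $z\notin\D$, put $W(z)=Q(z)$.
\end{itemize}
The maps are induced by inclusions, the $\mu_j$, and the map $P\to Q$. There is a natural map $W\to Q$.

Let $X_r=W(x_r)$ and $Y_r=W(y_r)$, so that $d_{HI}(X,Y)\leq l$. Every $W(z)$ has homotopy dimension at most $c=n-1$. Up to weak equivalence, $X$ and $Y$ are step diagrams that start empty and jump at finitely many integers. So $X,Y\in\F_n$ by Lemma~\ref{Lem:Rel}(i) and (ii).

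\subsection{From Chains to Diagrams}
Suppose from now on that $d_N(X,Y)<l+(2l-2)/m$. We will derive a contradiction. Choose $\tau>\max(l,d_N(X,Y))$ such that
\[
\Delta:=m(\tau-l)<2l-2.
\]
Note that $\tau<3l$. Take a chain in dimension $N$ from $X$ to $Y$ of length less than $\tau$. By inserting linear interpolations and trivial steps, we obtain numbers $0=t_0<\dots<t_q=\tau$ and a chain of monotone functions with
\[
\|f_i-g_i\|_\infty\leq t_i-t_{i-1}\leq\tfrac12.
\]
Order $\Omega=\{0,\dots,q\}\times\R$ by declaring $(i,r)\leq(j,r')$ if $r+|t_i-t_j|\leq r'$. We identify rows $0$ and $q$ with $\I^\tau$, writing $x_r=(0,r)$ and $y_r=(q,r)$.

\begin{lemma}\label{Lem:Glue}
There is a functor $Z\colon\Omega\to\Top$ whose restriction to rows $i-1$ and $i$ is weakly equivalent to the interleaving of $\Sb(f_i)$ and $\Sb(g_i)$ by inclusions, for each $i$. Moreover, there are natural weak equivalences $Z(x_r)\to X_r$ and $Z(y_r)\to Y_r$.
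\end{lemma}

\begin{proof}
Suppose $Z'$ has been built on rows $0,\dots,i-1$, and let $Z''$ be the given interleaving on rows $i-1$ and $i$. Choose a diagram $R$ on row $i-1$ with weak equivalences to that row of $Z'$ and of $Z''$. Extend each of the three diagrams to rows $0,\dots,i$ by evaluating it at the largest point of its domain below the given point.

The induced map $R\to Z''$ is a weak equivalence on rows $j\leq i-1$, and $R\to Z'$ is one on rows $j\geq i-1$. So their double mapping cylinder is equivalent to $Z'$ on the former rows and to $Z''$ on the latter. This completes the induction.

Finally, replace $Z$ by a cofibrant diagram. Restriction to a row takes free diagrams to free diagrams, so the rows are cofibrant. The equivalences with $X$ and $Y$ are therefore represented by maps.
\end{proof}

Put $a=2l-1$ and
\[
\Pi=\{z\in\I^\tau: x_{r_0}\leq z\leq x_a\}.
\]
Since $\tau>l$, we have an order-preserving inclusion $\Pi\to\D$, along which we restrict all our diagrams.

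Let $\rho\subset\Omega$ be the finite totally ordered set consisting of the $y_r$ for integers $r$ with $r_0+\tau\leq r<a-\tau$, followed by the points $(i,a-t_i)$ for $i=q,\dots,0$. It ends at $x_a$. Its first space under $Z$ has homotopy dimension at most $N$, and each map between consecutive spaces has relative dimension at most $N$.

For $v=(i,r)\in\Omega$, let $\bar v=y_{r+\tau-t_i}$ be the least point of row $q$ above $v$. There are natural maps
\begin{equation}\label{Eq:ToQ}
Z(v)\to Z(\bar v)\to W(\bar v)\to Q(\bar v)\to S^2.
\end{equation}
For $z\in\Pi$, let $\beta(z)$ be the least point of $\rho$ above $z$. Define diagrams on $\rho$ and $\Pi$ by
\[
M_\rho(v)=M(\bar v),\qquad \M=\beta^*M_\rho.
\]
For $z\in\Pi$ and $v\in\rho$, we have $z\leq v$ if and only if $\bar z\leq\bar v$. Also, the times of consecutive points $\bar v$ differ by at most $1$. Hence
\begin{equation}\label{Eq:Coefficients}
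M(z)\subset\M(z),\qquad \M(y_r)\subset M(y_{r+1}),\qquad \M(x_r)\subset M(y_{r+\tau+1}).
\end{equation}

\subsection{A Nonvanishing Class}
The next lemma is the source of the constant in Theorem~\ref{Thm:Lower}.

\begin{lemma}\label{Lem:Nonzero}
The composite
\[
\Xi\colon\ \bar C(K_m)\xrightarrow{\theta_0\cdots\theta_{m-1}}\bar C(K_0)[m]\xrightarrow{\ \xi\ }M[c+m]\longrightarrow\M[c+m]
\]
is nonzero in $\Der(\Pi)$.
\end{lemma}

\begin{proof}
Up to sign, $\Xi$ is the composite of $\bar C(K_m)\to\bar C(K_m/V)=F_m[c]$ with the class in $\Ext^m(F_m,\M)$ obtained by splicing the extensions \eqref{Eq:MV} and applying $\bar\xi$. Since $\Pi$ has a least element, the constant diagram $F$ is projective, and $\Ext^m(F,\M)=0$. By the cofiber sequence of $V\subset K_m$, it suffices to show that this spliced class is nonzero.

For $0\leq i\leq m$, define $R_i$ in the same way as $F_i$, with the subscript $r+il$ replaced by $r+ml-(m-i)\tau$. These are diagrams on $\I^\tau$, with $R_i\subset F_i$ and $R_m=F_m$. Define $R_i'$ and $R''_i$ from $R_i$ and $R_{i+1}$ as before. The exact sequences
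\[
0\to R_i\to R'_i\oplus R''_i\to R_{i+1}\to0
\]
map by inclusion to the sequences \eqref{Eq:MV}.

By \eqref{Eq:Flags}, $R'_i$ is a free diagram on the $e^+_j$, and $R_i''$ is a free diagram on the $e^-_j$. All generators are born above $x_{r_0}$, so these diagrams remain projective on $\Pi$. Therefore the spliced class vanishes only if there are morphisms $\chi'\colon R'_0\to\M$ and $\chi''\colon R''_0\to\M$ with $\chi'+\chi''=\bar\xi$ on $R_0$.

Suppose these exist. In $R'_0$, the generator $e^+_0$ is born at $y_{\Delta-\tau}$. In $R''_0$, the generator $e^-_j$ is born at $x_{j-l+\Delta-\tau}$. All these points lie below $x_\Delta\in\Pi$, and $e^+_0\in R_0(x_\Delta)$. From \eqref{Eq:Coefficients} and $\Delta<2l-2$, we get
\[
\chi'(e^+_0)\in M(y_{\Delta-\tau+1})=p\Z,\qquad
\chi''(e^-_j)\in M(y_{j-l+\Delta+1})\subset p^{2-j}\Z.
\]
By the last identity in \eqref{Eq:Flags}, $\chi''(e^+_0)\in p\Z$ at $x_\Delta$. This contradicts $\bar\xi(e^+_0)=\pm1$.
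\end{proof}

\subsection{Rigidity}
The interleaving of $X$ and $Y$ given by $Z$ need not be $W$. We show that it agrees with $W$ on the homology of covering spaces.

By Lemma~\ref{Lem:Structure}(i), there is a map $\varrho\colon Z(x_a)\to B$ inducing the identification $\pi_1Z(x_a)=\pi_1P(x_a)=\pi$. For $v\leq x_a$, let $\tilde Z(v)$ be the pullback of $\tilde B$ along $Z(v)\to Z(x_a)\to B$.

\begin{lemma}\label{Lem:Rigid}\mbox{}
\begin{enumerate}
\item[(i)] There is an isomorphism $\bar C(\tilde Z)\cong E[c]\cong\bar C(\tilde P)$ in $\Der_\Lambda(\Pi)$.
\item[(ii)] Under this isomorphism, the map $E\to\M$ induced by \eqref{Eq:ToQ} restricts on $M=H_c(J)\subset E$ to plus or minus the inclusion $M\subset\M$.
\item[(iii)] The map $Z(x_a)\to S^2$ in \eqref{Eq:ToQ} is homotopic to $\omega'\varrho$, for some $\omega'\colon B\to S^2$ of degree $\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
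If the maps of $X$ and $Y$ are weak equivalences on $[r,r+10l)$, then $Z(x_r)\to Z(y_{r+\tau})$ is a weak equivalence. This follows from the two-out-of-six property, since $3\tau<10l$. Taking $r=r_0$ gives a self-equivalence $\alpha$ of $A$, up to homotopy.

Taking $r=r_0-10l(j+1)$ gives self-equivalences of the disjoint unions of spheres. They are compatible with the inclusions and with $\alpha$. As the spheres are born one at a time, each is mapped to itself with degree $\pm1$. So $\alpha$, which we may take to be based, multiplies each class in \eqref{Eq:Markers} by an element of $\pm\pi$.

The first $\nu+1$ classes show that $\alpha(v_j)=uv_j$ for a single $u\in\pm\pi$. The last two then give $1+2\alpha(s_j)\in\pm\pi\cdot(1+2s_j)$ for $j=1,2$. Comparing coefficients shows that $\alpha(s_j)=s_j$. Thus $\alpha$ is the identity on $\pi$, and is multiplication by $u$ on $\pi_cA$.

It follows that for $z\in\Pi$, the equivalence $Z(z)\to P(z)$ respects the identifications of the fundamental groups with $\pi$. Choose lifts to the covers, compatibly along each of the two rows; a change of lifts only multiplies $u$ by an element of $\pi$. We get $\Lambda$-isomorphisms $H_c(\tilde Z(z))\cong E(z)$. After multiplying those on the $y$ row by $u^{-1}$, they commute with all maps out of $x_{r_0}$. By Lemma~\ref{Lem:Structure}(ii), and because the $E(z)$ are torsion-free, they then commute with all maps in $\Pi$. Neither cover has any other reduced homology, so (i) follows.

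The maps $Z\to Q$ of \eqref{Eq:ToQ} and the map $P\to Q$ give two natural maps $E\to\Q$. At $x_{r_0}$, they differ by precomposition with $u$. Since $Q$ is simply connected, they are invariant under $\pi$, so they agree there up to sign. By Lemma~\ref{Lem:Structure}(ii), they agree up to the same sign on all of $\Pi$. The second map restricts to the inclusion on $M$, which proves (ii).

By Lemma~\ref{Lem:Structure}(iii) at $y_{r_0+\tau}$, the map $Z(x_{r_0})\to S^2$ is an isomorphism on $H_2$ and zero on $\pi_c$. The first property clearly passes to $Z(x_a)$. So does the second, by Lemma~\ref{Lem:Structure}(ii) and the choice of $p$. Since $Z(x_a)$ is a cofibrant space equivalent to a wedge of $B$ and $c$-spheres, (iii) follows.
\end{proof}

\subsection{Proof of Optimality}
Fix a homotopy as in Lemma~\ref{Lem:Rigid}(iii). Together with \eqref{Eq:ToQ}, it gives $\pi$-equivariant maps into homotopy pullbacks,
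\[
\tilde Z(v)\longrightarrow G(v):=\tilde B\times^h_{S^2}Q(\bar v),
\]
natural in $v\in\rho$. Here $\tilde B$ maps to $S^2$ through $\omega'$.

Let $G_0=\tilde B\times^h_{S^2}*$ and $\E=C(G_0)$. The space $G(v)$ is the union of the contractible space $\tilde B\times^h_{S^2}S^2$ and $G_0\times J(\bar v)$, along $G_0\times*$. So we obtain a morphism
\[
\Phi\colon\bar C(\tilde Z)\longrightarrow\bar C(G)\cong\E\otimes M_\rho[c]\qquad\text{in }\Der_\Lambda(\rho).
\]
The space $G_0$ is equivalent to the loop space of $S^2$. Thus $H_j(\E)\cong\Z$ for all $j\geq0$, and $\pi$ acts trivially because $S^2$ is simply connected. As a complex of abelian groups, $\E$ is equivalent to $\bigoplus_j\Z[j]$. Let $\pr_j\colon\E\to\Z[j]$ be the projections. We use the same name for their tensor products with $M_\rho[c]$ and $\M[c]$.

\begin{lemma}\label{Lem:Recurrence}
Let $U$ be an object of $\Der(\Pi)$, and let $\varphi\colon\T\otimes U\to\E\otimes\M[c]$ be a morphism in $\Der_\Lambda(\Pi)$. Then, in $\Der(\Pi)$,
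\[
\pr_{j+1}\varphi(\gamma\otimes-)=\pm\pr_j\varphi(1\otimes-).
\]
\end{lemma}

\begin{proof}
Put $\mathcal H=\Hom_\Lambda(\T,\E)$. Since $\T$ is finite and free, $\varphi$ is adjoint to a morphism $U\to\mathcal H\otimes\M[c]$. So it suffices to show that $\pr_{j+1}\ev_\gamma=\pm\pr_j\ev_1$ as morphisms $\mathcal H\to\Z[j]$ in the derived category of abelian groups.

As $\pi$ acts trivially on $H_*(\E)$, there are exact sequences
\[
0\to H_{j+1}(\E)^2\to H_j(\mathcal H)\xrightarrow{\ev_1}H_j(\E)\to0.
\]
So $H_*(\mathcal H)$ is free, and we may check the identity on homology. The coefficients of $\gamma$ lie in the augmentation ideal, so $\ev_\gamma$ vanishes on $H_{j+1}(\E)^2$. The induced map $H_j(\E)\to H_{j+1}(\E)$ is, up to sign,
\[
[\zeta]\mapsto[(s_1-1)\zeta_2-(s_2-1)\zeta_1],\qquad\text{where }\partial\zeta_i=(s_i-1)\zeta.
\]
We must show that this is an isomorphism.

Tensor the cellular chain complex of $\tilde B$ with $\E$ over $\Lambda$. Up to sign, our map is the differential
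\[
d^2\colon H_2(B;H_j\E)\to H_0(B;H_{j+1}\E)
\]
of the resulting double complex. Its spectral sequence is the Serre spectral sequence of $G_0/\pi\to B$, the pullback along $\omega'$ of the path fibration over $S^2$. For the path fibration, this differential is an isomorphism because the total space is contractible. Since $\omega'$ has degree $\pm1$, naturality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Example}]
Using Lemma~\ref{Lem:Rigid}(i), form the composite
\[
\Psi\colon\ \bar C(\tilde P)\cong\bar C(\tilde Z)|_\Pi\longrightarrow\beta^*\bigl(\bar C(\tilde Z)|_\rho\bigr)\xrightarrow{\beta^*\Phi}\E\otimes\M[c]
\]
in $\Der_\Lambda(\Pi)$. The pointed maps $\lambda_i$ and $w_i$ lift to $\tilde P$. By Lemma~\ref{Lem:Rigid}(ii), we have $\pr_0\Psi\lambda_0=\pm\xi$.

The map $U_i\times\Theta\to P$ also lifts to the covers, and induces a morphism
\[
\varphi_i\colon\T\otimes\bar C(U_i)\to C(\tilde P,\tilde B)\cong\bar C(\tilde P).
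\]
By construction, $\varphi_i(1\otimes-)=\lambda_i$ and $\varphi_i(\gamma\otimes-)=\pm w_i$. Applying Lemma~\ref{Lem:Recurrence} to $\Psi\varphi_i$ gives
\[
\pr_{i+1}\Psi w_i=\pm\pr_i\Psi\lambda_i\qquad(0\leq i\leq m).
\]
Since $\lambda_{i+1}=w_i\theta_i$, induction gives $\pr_{m+1}\Psi w_m=\pm\Xi$. This is nonzero by Lemma~\ref{Lem:Nonzero}. Therefore
\[
\pr_{m+1}\Phi\in\Hom_{\Der(\rho)}\bigl(\bar C(\tilde Z),\,M_\rho[N+1]\bigr)
\]
is nonzero; here we use $c+m=N$.

But this group vanishes. Replace the maps along $\rho$ by inclusions, and filter $\bar C(\tilde Z)$ by the stages of $\rho$. The filtration quotients are free diagrams on the reduced chains of the first space and on the relative chains of consecutive pairs $v<v'$. They contribute the degree $N+1$ cohomology of the first space and the groups
\[
H^{N+1}\bigl(\tilde Z(v'),\tilde Z(v);M_\rho(v')\bigr).
\]
All of these are zero, because the first space has homotopy dimension at most $N$ and the maps have relative dimension at most $N$. This contradiction proves the proposition, and with it Theorem~\ref{Thm:Lower}.
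\end{proof}

\end{document}
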